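\documentclass[pra,preprint,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{schm}{Scheme}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tw}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}_m}
\newcommand{\Sp}{\mathrm{Sp}(2m,\F)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title{Dimension-free convergence of random transvections and Pauli rotations to $t$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study schemes which generate a random unitary on $m$ qubits by multiplying rotations about uniformly random Pauli axes. At angle $\pi/4$ the rotations are transvections, and Singal and Hsieh showed that a random Pauli followed by $\mathcal{O}(m+\log 1/\epsilon)$ of them is an $\epsilon$-approximate unitary $3$-design. We prove that $\mathcal{O}(\log 1/\epsilon)$ transvections suffice. More generally, for all $m,t\ge2$ the scheme needs $\Theta(\min\{t,m\}+\log 1/\epsilon)$ steps to become an $\epsilon$-approximate Clifford $t$-design. For any non-Clifford distribution of angles, we prove that $\Theta(t+\log 1/\epsilon)$ rotations are necessary and sufficient for an $\epsilon$-approximate unitary $t$-design, provided that $2\le t\le cm$ for a constant $c>0$. The best earlier bound for random Pauli rotations, which follows from their constant spectral gap, is $\mathcal{O}(mt+\log 1/\epsilon)$. Both results hold in diamond norm and against adaptive experiments. The first also allows calls to the inverse, transpose and conjugate, and rotations withstand such calls after $\mathcal{O}(t^2+\log 1/\epsilon)$ steps. We close with some open questions.
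\end{abstract}
\maketitle

\section{Introduction}

Many protocols in quantum information use a Haar-random unitary only through its first $t$ moments, and can therefore be run with an approximate unitary $t$-design. A simple way to produce a design is to iterate a fixed random operation. One then asks how many iterations are needed.

Rotations $e^{i\theta E}$ about random $m$-qubit Paulis $E$ are a natural choice of operation. For $\theta=\pi/4$ they are the transvection Cliffords. These generate the Clifford group, which is an exact unitary $3$-design \cite{Zhu,Webb}. Following Tan, Rengaswamy and Calderbank \cite{TRC}, Singal and Hsieh \cite{SH} analysed a random Pauli followed by $k$ random transvections. They proved that $k=\mathcal{O}(\log1/\epsilon)$ gives an $\epsilon$-approximate $2$-design, and that $k=\mathcal{O}(m+\log1/\epsilon)$ gives an $\epsilon$-approximate $3$-design. On the basis of a counting heuristic they suggested that both rates are optimal.

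For uniformly random $\theta$, Haah, Liu and Tan \cite{HLT} obtained unitary $t$-designs in $\mathcal{O}(mt^2+t\log1/\epsilon)$ steps. Baer and Haah \cite{BH} recently proved a constant spectral gap for this walk and for its Clifford analogue, which gives $\mathcal{O}(mt+\log1/\epsilon)$ steps (see also \cite{DF}). The factor $m$ enters when the gap is converted into a diamond-norm bound, so a better estimate of the gap cannot remove it.

Bounds independent of $m$ are known for a different resource, the number of non-Clifford gates inserted between random Clifford layers \cite{Homeo,ZVGB,BL,MT}. For example, $\mathcal{O}(t^2+\log1/\epsilon)$ gates suffice in diamond norm \cite{MT}, and adaptive experiments are treated in \cite{BL}. These results do not shorten the walks above, because a typical Clifford is not a product of fewer than about $2m$ transvections.

In this work we show that the walks themselves converge in a number of steps that does not depend on $m$.

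\subsection{Main results: Overview}
We obtain the following convergence rates.
\begin{itemize}
\item[(i)] Transvections give a Clifford $t$-design in $\Theta(\min\{t,m\}+\log1/\epsilon)$ steps. In particular they give a unitary $3$-design in $\Theta(\log1/\epsilon)$ steps.
\item[(ii)] Non-Clifford rotations give a unitary $t$-design in $\Theta(t+\log1/\epsilon)$ steps for $2\le t\le cm$.
\item[(iii)] After $\mathcal{O}(t^2+\log1/\epsilon)$ steps, non-Clifford rotations also withstand calls to the inverse, transpose and conjugate. For uniform angles this holds for all $m$ and $t$.
\end{itemize}

\section{Preliminaries and notation}

Put $N=2^m$ and $V=\F^{2m}$, with symplectic form $\s{a}{b}=a^T\Omega b$. Logarithms are to base $2$, and $\|\cdot\|_2$ is the Frobenius norm of a matrix. The constant $C$ may change from line to line.

\subsection{Paulis, Cliffords and transvections}
For $a=(x,z)\in V$ let $E(a)=i^{x\cdot z}X^xZ^z$ be the Hermitian Pauli labelled by $a$. Let $\Cl$ be the Clifford group modulo phases, with uniform measure $\mu_{\mathcal C}$. Each $U\in\Cl$ satisfies $UE(a)U^\dag=\pm E(S_Ua)$ for some $S_U\in\Sp$, and $S_U$ determines $U$ up to a Pauli. The Clifford $e^{\pm i\pi E(h)/4}$ induces the transvection $T_ha=a+\s{a}{h}h$.

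\subsection{Designs and experiments}
The $t$-fold twirl of a random unitary $U$ is the channel $X\mapsto\E\,U^{\otimes t}XU^{\dag\otimes t}$. We denote the Haar and Clifford twirls by $\Tw_H$ and $\Tw_{\mathcal C}$.

\begin{defn}
An ensemble is an $\epsilon$-approximate unitary $t$-design if its twirl is within $\epsilon$ of $\Tw_H$ in diamond norm. It is an $\epsilon$-approximate Clifford $t$-design if the same holds with $\Tw_{\mathcal C}$.
\end{defn}

\begin{defn}
A $t$-query experiment is a quantum algorithm with arbitrary ancillas which calls $U$ a total of $t$ times, possibly in sequence, and then accepts or rejects. In a strong experiment each call is to a prescribed one of $U$, $U^\dag$, $U^T$, $\bar U$. The advantage of an experiment is the absolute difference of its acceptance probabilities under two ensembles.
\end{defn}

The acceptance probability of a strong experiment is a linear functional of $U^{\otimes t}\otimes\bar U^{\otimes t}$. This functional has modulus at most $1$ on every tensor product of $2t$ unitaries, since it is then an inner product of two vectors of norm at most $1$.

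Let $\mathcal{F}_t$ be the space of functions $f(U)=\tr[A(U^{\otimes t}\otimes\bar U^{\otimes t})]$ on $\Cl$. For a signed measure $\eta$ on $\Cl$ define
\begin{equation}
\|\eta\|_{(t)}:=\sup\Big\{\Big|\sum_U\eta(U)f(U)\Big| \ :\ f\in\mathcal F_t,\ \max_{\Cl}|f|\le1\Big\}.
\end{equation}
This seminorm is at most the $\ell^1$ norm. It is submultiplicative under convolution, because $\mathcal F_t$ is invariant under translations. For an ensemble $\mu$ of Cliffords, $\|\mu-\mu_{\mathcal C}\|_{(t)}$ bounds both the diamond distance from $\Tw_{\mathcal C}$ and the advantage of every strong $t$-query experiment.

\section{Main results}

\subsection{Transvections}

\begin{schm}\label{s1}
Apply a uniformly random Pauli. Then apply $e^{i\pi E(h_j)/4}$ for $j=1,\dots,k$, where the $h_j\in V$ are independent and uniform. Let $\mu_k$ be the law of the product.
\end{schm}

This is the scheme of \cite{SH}. The transvection Cliffords used there carry extra Pauli factors, which do not change $\mu_k$.

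\begin{thm}\label{t1}
There is an absolute constant $C$ such that, for all $m,t\ge1$ and $0<\epsilon<1$,
\begin{equation}\label{e:t1}
k\ge C\big(\min\{t,m\}+\log1/\epsilon\big)\ \Longrightarrow\ \|\mu_k-\mu_{\mathcal C}\|_{(t)}\le\epsilon .
\end{equation}
Moreover, for $1\le k\le m/4$,
\begin{equation}\label{e:t1b}
\|\mu_k-\mu_{\mathcal C}\|_{(t)}\le C\big(2^{3t-k}+k^22^{-k/2}\big).
\end{equation}
\end{thm}

Since $\Tw_{\mathcal C}=\Tw_H$ for $t=3$, the term $m$ in the main theorem of \cite{SH} can be dropped.

\begin{corr}
For every $m$, Scheme \ref{s1} is an $\epsilon$-approximate unitary $3$-design after $\mathcal{O}(1+\log1/\epsilon)$ steps.
\end{corr}

\subsection{Pauli rotations}

\begin{schm}\label{s2}
Fix a probability distribution $\vartheta$ of angles. Apply $e^{\pm i\theta_jE(h_j)}$ for $j=1,\dots,k$. Here $\theta_j\sim\vartheta$, the signs and the $h_j\in V$ are uniform, and all choices are independent. Let $\Tw_\vartheta$ be the $t$-fold twirl of one step.
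\end{schm}

We call $\vartheta$ \emph{non-Clifford} if it is not supported on $\frac\pi4\mathbb Z$. Examples are the uniform distribution and the fixed angle $\pi/8$.

\begin{thm}\label{t2}
Let $\vartheta$ be non-Clifford. There are $c,C>0$, depending only on $\vartheta$, such that for $1\le t\le cm$ and $0<\epsilon<1$,
\begin{equation}
k\ge C(t+\log1/\epsilon)\ \Longrightarrow\ \Tw_\vartheta^k-(1-\epsilon)\Tw_H\ \text{ is completely positive.}
\end{equation}
In that case $\|\Tw_\vartheta^k-\Tw_H\|_\Diamond\le2\epsilon$, and every $t$-query experiment has advantage at most $\epsilon$.
\end{thm}

\begin{thm}\label{t3}
Let $\vartheta$ be non-Clifford. There is $C$, depending only on $\vartheta$, with the following property. If $t\le m-C$, $0<\epsilon<1$ and $k\ge C(t^2+\log1/\epsilon)$, then every strong $t$-query experiment distinguishes Scheme \ref{s2} from the Haar measure with advantage at most $\epsilon$. If $\vartheta$ is uniform, the condition $t\le m-C$ is not needed.
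\end{thm}

The rates in Theorems \ref{t1} and \ref{t2} are optimal up to constant factors.

\begin{thm}\label{t4}
Let $m,t\ge2$ and $\epsilon\le1/2$. If $k$ steps of either scheme form an $\epsilon$-approximate unitary or Clifford $t$-design, then
\begin{equation}
k\ge\max\big\{\log1/\epsilon,\ \min\{t,m\}-4\big\}.
\end{equation}
\end{thm}

\begin{proof}[Outline of proofs for Theorems \ref{t1} and \ref{t2}]
\leavevmode
\begin{itemize}
\item[(i)] A product of $k$ random transvections is close in law to a more symmetric ensemble $\nu_k$. Under $\nu_k$, the mean of a function in $\mathcal F_t$ is a Laurent polynomial in $2^{-k}$ of degree at most $t$. A bounded polynomial of this kind is nearly constant once $k$ is well beyond $3t$.
\item[(ii)] For rotations we expand the Choi operator into operators labelled by binary codes. On an explicit invariant subspace, the terms which come from permutations dominate. A further $\mathcal O(t)$ steps on each side move any vector almost entirely into that subspace.\qedhere
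\end{itemize}
\end{proof}

\begin{rem}
The order relation in Theorem \ref{t2} has to be one-sided. Two Bell samples from the Choi state of $U$ coincide with probability at least $2^{-k}$ after $k$ steps, and with probability $2/N^2$ under the Haar measure (see the proof of Theorem \ref{t4}). A two-sided relative error $\epsilon\le1$ therefore requires $k\ge2m-2$ for $t\ge2$.
\end{rem}

\begin{rem}
As in \cite{SH} we allow $h_j=0$, whereas \cite{HLT,BH} exclude it. The two $k$-step laws differ by at most $k/N^2$ in total variation. After decreasing $c$ if necessary, the walk without $h_j=0$ thus also reaches diamond distance $2^{-t}$ from $\Tw_H$ in $\mathcal O(t)$ steps. This distance is submultiplicative, so that walk too has rate $\mathcal O(t+\log1/\epsilon)$.
\end{rem}

\section{Proofs}\label{sec:pfs}

The first two subsections state the lemmas we need. Their proofs are in the appendices, and the theorems are deduced from them in Subsection \ref{sec:conv}.

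\subsection{Transvections and Wall forms}\label{sec:wall}

Since the Paulis form a normal subgroup, $\mu_k$ is uniform on each Pauli coset and $\mu_k*\mu_l=\mu_{k+l}$. Let $\bar\mu_k$ be the law of $T_{h_k}\cdots T_{h_1}$. For $f\in\mathcal F_t$ let $\bar f(S)$ be the average of $f$ over $\{U:S_U=S\}$. Then $\E_{\mu_k}f=\E_{\bar\mu_k}\bar f$.

We use Wall's parametrisation of isometries \cite{Wall}; its relation to reflection factorisations is discussed in \cite{MP}. Let $k\le m$ and $\chi\in\GL_k(\F)$. Call $P\in\F^{2m\times k}$ \emph{admissible} for $\chi$ if it is injective and $P^T\Omega P=\chi+\chi^T$. Such a matrix exists: take the identity in the $x$-part and $\chi$ in the $z$-part, padded with zero rows. A direct multiplication shows that
\begin{equation}\label{e:wall}
S(\chi,P):=1+P\chi^{-1}P^T\Omega
\end{equation}
is symplectic. Let $\nu_\chi$ be its law when $P$ is uniform among admissible matrices, and let $\nu_k$ be the average of $\nu_\chi$ over $\GL_k(\F)$. Note that $\nu_{g^T\chi g}=\nu_\chi$ for $g\in\GL_k(\F)$, because $S(g^T\chi g,Pg)=S(\chi,P)$.

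\begin{lem}\label{l:sphere}
For $1\le k\le m$ we have $\|\bar\mu_k-\nu_k\|_1\le Ck^22^{-k/2}$.
\end{lem}

\begin{lem}\label{l:poly}
For each $f\in\mathcal F_t$ there are numbers $\alpha_{-t},\dots,\alpha_t$ such that $\E_{\nu_k}\bar f=\sum_{r=-t}^t\alpha_r2^{-rk}$ whenever $2t\le k\le m$.
\end{lem}

The next lemma is in the spirit of the polynomial lower bound for Simon's problem by Koiran, Nesme and Portier \cite{KNP}.

\begin{lem}\label{l:interp}
Let $m\ge4t$. Suppose $F(k)=\sum_{r=-t}^t\alpha_r2^{-rk}$ satisfies $|F(k)|\le1$ for all integers $2t\le k\le m$. Then, for $3t\le k\le m-t$,
\[
|F(k)-\alpha_0|\le C\big(2^{3t-k}+2^{k+t-m}\big).
\]
\end{lem}

We also need a routine consequence of known character bounds.

\begin{lem}\label{l:mix}
There is an absolute integer $K_0$ with $\|\mu_{K_0m}-\mu_{\mathcal C}\|_1\le2^{-m}$ for all $m$.
\end{lem}

\subsection{Rotations and binary codes}\label{sec:codes}

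Consider $n$ copies of $\mathbb C^N$, which we call slots. A unitary acts as $U$ on the \emph{plain} slots and as $\bar U$ on the \emph{conjugate} slots. For $\sigma\in\F^n$ of even weight, let $|\sigma|_+$ and $|\sigma|_-$ be its weights on the two kinds of slot, and put
\[
q(\sigma):=\tfrac12(|\sigma|_+-|\sigma|_-)\bmod2 .
\]
Then $q(\sigma+\tau)=q(\sigma)+q(\tau)+\sigma\cdot\tau$. A subspace of even vectors is \emph{singular} if $q$ vanishes on it. Singular subspaces are self-orthogonal.

Let $Q_\sigma$ be the average over $h\in V$ of the action of $E(h)$ on the slots in $\sigma$. Expand $e^{\pm i\theta E}=\cos\theta\pm i\sin\theta\,E$ in every slot. The random sign removes the terms of odd weight, so the average action of one step at angle $\theta$ is
\begin{equation}\label{e:M}
M_\theta=\sum_{\sigma\ \mathrm{even}}c_\theta(\sigma)Q_\sigma,\qquad
c_\theta(\sigma)=(-1)^{q(\sigma)}\cos^{n-|\sigma|}\theta\,\sin^{|\sigma|}\theta .
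\end{equation}
For a set $I$ of even vectors put $\omega_\theta(I):=\sum_{\sigma\in I}|c_\theta(\sigma)|$. This is always at most $2^{n/2}$.

For $h=(x,z)$ let $D_\sigma(h)$ apply $X^xZ^z$ to each slot in $\sigma$. When $\sigma$ is even this is a representation of $V$, so $\Pi_\sigma:=\E_hD_\sigma(h)$ is an orthogonal projector. The operators $D_\sigma(h)$ and $D_\tau(h')$ commute up to the sign $(-1)^{(\sigma\cdot\tau)\s{h}{h'}}$. Therefore
\begin{equation}\label{e:comm}
[\Pi_\sigma,\Pi_\tau]=0\ \text{ if }\sigma\cdot\tau=0,\qquad
\Pi_\sigma\Pi_\tau\Pi_\sigma=N^{-2}\Pi_\sigma\ \text{ if }\sigma\cdot\tau=1 .
\end{equation}
For a self-orthogonal subspace $I$, the product $\Pi_I:=\prod_{\sigma\in I}\Pi_\sigma$ projects onto a CSS code of dimension $N^{n-2\dim I}$. For a subspace $L\subseteq\F^n\oplus\F^n$ put $O_L:=\big(\sum_{(x,y)\in L}|x\rangle\langle y|\big)^{\otimes m}$. These operators are familiar from the theory of the Clifford commutant \cite{GNW,BELMO}.

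A \emph{word} is a sequence $w=(\sigma_1,\dots,\sigma_k)$ of even vectors, and we write $Q_w:=Q_{\sigma_k}\cdots Q_{\sigma_1}$. Its \emph{path} $I_0=0,I_1,\dots,I_k$ is defined as follows. If $\sigma_j\in I_{j-1}$, step $j$ is a \emph{stay} and $I_j=I_{j-1}$. Otherwise step $j$ is a \emph{move}, and
\[
I_j=\begin{cases}(I_{j-1}\cap\sigma_j^\perp)+\F\sigma_j,&q(\sigma_j)=0,\\
\{y+(\sigma_j\cdot y)\sigma_j:y\in I_{j-1}\},&q(\sigma_j)=1.\end{cases}
\]
Let $e(w)$ be the number of moves, and let $\langle w\rangle$ be the span of the letters.

\begin{lem}\label{l:word}
For every word $w$ the following hold.
\begin{itemize}
\item[(i)] Each $I_j$ is a singular subspace of $\langle w\rangle$, and $\dim\langle w\rangle\le e(w)$.
\item[(ii)] $Q_wQ_w^\dag=N^{2(\dim I_k-e(w))}\Pi_{I_k}$. In particular $\|Q_w\|_2=N^{n/2-e(w)}$.
\item[(iii)] $Q_w=N^{-e(w)}O_L$ for some self-dual $L$.
\end{itemize}
\end{lem}

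Now take $t$ plain and $t$ conjugate slots. For a perfect matching $\pi$ of the slots, let $I_\pi$ be the span of the indicator vectors of its pairs. There are at most $2^tt!$ matchings. The subspace $I_\pi$ is singular exactly for the $t!$ \emph{proper} matchings, in which each pair joins slots of different kinds. In that case $\Pi_{I_\pi}$ projects onto a product of maximally entangled states, which is fixed by every $U^{\otimes t}\otimes\bar U^{\otimes t}$. Define
\[
r(I):=t-\max_\pi\dim(I\cap I_\pi),
\]
where the maximum is over all matchings. (A similar distance, to the permutations only, is used in \cite{Liu}.) For singular $I$, we have $r(I)=0$ if and only if $I=I_\pi$ with $\pi$ proper.

\begin{lem}\label{l:weight}
Let $I\subseteq\F^{2t}$ be self-orthogonal. Then $\omega_\theta(I)\le1$ for every $\theta$. If $\Theta$ is a compact set of angles disjoint from $\frac\pi4\mathbb Z$, there is $\lambda\in(0,1)$, depending only on $\Theta$, such that $\omega_\theta(I)\le\lambda^{r(I)}$ for all $\theta\in\Theta$.
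\end{lem}

For non-Clifford $\vartheta$ we fix such a set $\Theta$ with $\alpha:=\vartheta(\Theta)>0$, together with its constant $\lambda$.

Write $|U\rangle=\sum_{x,y}U_{xy}|x\rangle|y\rangle$. The Choi operator of $\Tw_\vartheta^k$ is $J_k=\E\,|U\rangle\langle U|^{\otimes t}$, and it acts on $t$ output and $t$ input slots. It is supported on $\mathcal S:=\mathrm{Sym}^t(\mathbb C^N\otimes\mathbb C^N)$, as is the Choi operator $J_H$ of $\Tw_H$. On these $2t$ slots, let $\mathcal Z$ be the projector onto the common kernel of the $\Pi_\xi$, where $\xi$ runs over all nonzero even vectors.

\begin{lem}\label{l:core}
Let $\vartheta$ be non-Clifford. For every sufficiently large integer $K$ there is $c>0$ such that, for $t\le cm$ and $v\in\mathcal S$,
\[
\langle v|J_{Kt}|v\rangle\ge(1-2^{-t-2})\,t!\,N^{-t}\,\|\mathcal Zv\|^2 .
\]
\end{lem}

\begin{lem}\label{l:twirl}
Let $\vartheta$ be non-Clifford. There are $\delta>0$ and $m_0$, depending only on $\vartheta$, with the following property. Let $m\ge\max\{m_0,t\}$, and let $\xi\in\F^{2t}$ be even and nonzero on the first $t$ slots. If $U$ is drawn from $k$ steps of Scheme \ref{s2}, then
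\[
\big\|\E\,(U^{\otimes t}\otimes1)\,\Pi_\xi\,(U^{\otimes t}\otimes1)^\dag\big\|_\op\le(1-\delta)^{\lfloor k/2\rfloor}+kN^{-2}.
\]
\end{lem}

\subsection{Convergence analysis}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{t1}]
We begin with \eqref{e:t1b}. It is trivial for $k<3t$, so assume $3t\le k\le m/4$. Let $f\in\mathcal F_t$ with $\max|f|\le1$. By Lemmas \ref{l:sphere}, \ref{l:poly} and \ref{l:interp},
\begin{equation}\label{e:flat}
|\E_{\mu_j}f-\alpha_0|\le C\big(2^{3t-j}+2^{j+t-m}+j^22^{-j/2}\big),\qquad3t\le j\le m-t .
\end{equation}
It remains to compare $\alpha_0$ with the Clifford average of $f$.

Put $l=\lfloor m/2\rfloor$. Since $t\le m/12$, the right side of \eqref{e:flat} is at most $Cm^22^{-m/4}$ for $j=l$ and for $j=l+1$. This holds for every such $f$, so
\[
\|\mu_{j+1}-\mu_j\|_{(t)}\le Cm^22^{-m/4}
\]
for $j=l$, and then for all $j\ge l$ by submultiplicativity. Summing over $l\le j<K_0m$ and using Lemma \ref{l:mix} gives $\|\mu_l-\mu_{\mathcal C}\|_{(t)}\le Cm^32^{-m/4}$. Hence
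\[
|\alpha_0-\E_{\mu_{\mathcal C}}f|\le Cm^32^{-m/4}\le C2^{-m/8}\le C2^{-k/2}.
\]
Together with \eqref{e:flat} at $j=k$, this proves \eqref{e:t1b}.

Choose an integer $K_1$ such that the right side of \eqref{e:t1b} at $k=K_1t$ is at most $2^{-t}$ for all $t\ge1$. For any ensemble $\mu$ we have $\mu^{*j}-\mu_{\mathcal C}=(\mu-\mu_{\mathcal C})^{*j}$. If $K_1t\le m/4$, the distance after $jK_1t$ steps is therefore at most $2^{-jt}$. Otherwise $m<4K_1t$, and by Lemma \ref{l:mix} the distance after $jK_0m$ steps is at most $2^{-jm}$. The distance is non-increasing in $k$, so \eqref{e:t1} follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We move the vector $v$ into the range of $\mathcal Z$ by twirling, much as is done with the distinct subspace in \cite{MPSY}.

Put $G=\sum_{\xi\ne0}\Pi_\xi$, where the sum is over even vectors. By \eqref{e:comm}, two of these projectors either commute or have a product of norm $1/N$. So for every $v$,
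\[
\langle v|G^2|v\rangle\ge\sum_\xi\|\Pi_\xi v\|^2-\frac1N\Big(\sum_\xi\|\Pi_\xi v\|\Big)^2\ge\Big(1-\frac{4^t}N\Big)\langle v|G|v\rangle .
\]
When $4^t\le N/2$, all nonzero eigenvalues of $G$ are thus at least $1/2$, and $1-\mathcal Z\le2G$.

Let $k=Kt$, and write $3k$ steps as a product $U_3U_2U_1$ of independent blocks of $k$ steps. Then $|U_3U_2U_1\rangle^{\otimes t}=W|U_2\rangle^{\otimes t}$, where $W=U_3^{\otimes t}\otimes(U_1^T)^{\otimes t}$ preserves $\mathcal S$. The transpose $U_1^T$ has the same law as $U_1$. Each $\xi\ne0$ is nonzero on the output slots or on the input slots, so Lemma \ref{l:twirl} applies on at least one side. For a unit vector $v\in\mathcal S$ we get
\[
\E\,\|(1-\mathcal Z)W^\dag v\|^2\le2\cdot4^t\big((1-\delta)^{\lfloor k/2\rfloor}+kN^{-2}\big)\le2^{-t-2},
\]
provided that $K$ is chosen large and then $c$ small. Applying Lemma \ref{l:core} to $W^\dag v$ yields
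\[
\langle v|J_{3k}|v\rangle\ge(1-2^{-t-2})^2\,t!\,N^{-t}.
\]

By Schur--Weyl duality and Schur orthogonality, the nonzero eigenvalues of $J_H$ are $t!/\prod_{(i,j)\in Y}(N+j-i)$, where $Y$ runs over Young diagrams with $t$ boxes. They are at most $t!/(N-t)^t$. For small $c$ we conclude that
\[
J_{3k}\ge(1-2^{-t-2})^2(1-t^2/N)\,J_H\ge(1-2^{-t})J_H .
\]
Thus $\Tw_\vartheta^{3Kt}=(1-2^{-t})\Tw_H+2^{-t}\Phi$ for a channel $\Phi$, which satisfies $\Phi\Tw_H=\Tw_H\Phi=\Tw_H$. Taking powers,
\[
\Tw_\vartheta^{3Ktj}=(1-2^{-tj})\Tw_H+2^{-tj}\Phi^j .
\]
Further steps preserve the order relation, and the first claim follows with $j=\lceil t^{-1}\log1/\epsilon\rceil$.

The diamond-norm bound is immediate. In a $t$-query experiment, the probability of each outcome is a sum of terms of the form $\langle v|J_k|v\rangle$. Both outcomes therefore have at least $1-\epsilon$ times their Haar probability, so the advantage is at most $\epsilon$.
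\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $M=\E_\theta M_\theta$ on $t$ plain and $t$ conjugate slots, and let $M_H$ be the Haar average. Let $\|X\|_*$ be the least value of $\sum_i|\gamma_i|$ over all expansions $X=\sum_i\gamma_iW_i$ into tensor products $W_i$ of $2t$ unitaries. This norm is submultiplicative, and the advantage of a strong experiment is at most $\|M^k-M_H\|_*$.

Expanding in Paulis and using Cauchy--Schwarz gives $\|X\|_*\le N^t\|X\|_2$. Also $\|Q_w\|_*\le1$, because $Q_w$ is an average of products of unitaries. By Lemma \ref{l:word}(ii), for any $1\le y\le N$,
\[
\|Q_w\|_*\le\min\{1,N^{2t-e(w)}\}\le y^{2t-e(w)}.
\]

Write $M^k=\sum_wc(w)Q_w$, where $c(w)=\prod_j\E_\theta c_\theta(\sigma_j)$, and note that $M^k-M_H=(1-M_H)M^k$. Consider the words whose path first reaches $I_\pi$ with $\pi$ proper at time $j$. By Lemma \ref{l:word}(ii), the product of their first $j$ factors has its range in that of $\Pi_{I_\pi}$. The sum over the later letters is $M^{k-j}$, and $(1-M_H)M^{k-j}\Pi_{I_\pi}=0$. These words therefore contribute nothing.

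For the other words $r(I_j)\ge1$ at all times. At each step the stays then have total weight at most $\lambda_0:=1-\alpha(1-\lambda)$ by Lemma \ref{l:weight}, and the moves have total weight at most $2^t$. Hence
\[
\|M^k-M_H\|_*\le2y^{2t}\big(\lambda_0+2^t/y\big)^k .
\]
Take $y=2^{t+1}/(1-\lambda_0)$, which is at most $N$ when $t\le m-C$. The bound becomes $2^{\mathcal O(t^2)}\big(\frac{1+\lambda_0}2\big)^k$, as required.

For uniform angles and nonzero $h$, the spectral gap exceeds $1/16$ in every representation \cite{BH}. Allowing $h=0$, we get $\|M-M_H\|_\op\le61/64$ and so $\|M^k-M_H\|_*\le N^{2t}(61/64)^k$. This covers the range $t>m-C$, in which $mt=\mathcal O(t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The diamond distance cannot decrease with $t$, so for the first bound we take $t=2$, where $\Tw_{\mathcal C}=\Tw_H$. On $\mathrm{span}\{E(a)\otimes E(a):a\ne0\}$ the transvection step has an eigenvector with eigenvalue $\frac12(1+\frac1N)$, and $\Tw_H$ annihilates it \cite{SH}. On the same space the Pauli twirl is the identity. Also, $\Tw_\vartheta$ acts there as the mixture of the transvection step, with weight $\E\sin^22\theta$, and the identity. In both schemes the eigenvalue is thus at least $1/2$, so $\epsilon\ge2^{-k}$.

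Now suppose $k\le\min\{t,m\}-5$. A Bell measurement on the Choi state of $U$ returns $a\in V$ with probability $p_U(a)=N^{-2}|\tr E(a)U|^2$. Take $k+2$ samples, and accept if some nonempty subset of them sums to zero.

In both schemes $p_U$ is supported on a coset of $\mathrm{span}\{h_1,\dots,h_k\}$, so the test always accepts. For an exact $2$-design $\E\sum_ap_U(a)^2=2/N^2$, and hence $\E\max_ap_U(a)\le\sqrt2/N$. By a union bound the test then accepts with probability at most $2^{k+2}\sqrt2/N<1/2$. The diamond distance therefore exceeds $1$, which is a contradiction.
\end{proof}

\section{Discussion and Conclusion}

We have determined, up to constant factors, how many random transvections are needed for a Clifford $t$-design. For $t\le cm$ we have also determined how many random Pauli rotations are needed for a unitary $t$-design. When $k\ll m$, either walk acts on at most $k$ qubits after a Clifford change of basis, and so it is very far from uniform on the group. An experiment with far fewer than $k$ calls cannot detect this. That is why counting group elements overestimates the convergence time.

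The following questions remain open.
\begin{enumerate}
\item[(i)] Does Theorem \ref{t2} hold for $t\gg m$? Our expansion needs $N$ to exceed an exponential in $t$. Beyond that range we do not improve on \cite{BH}.
\item[(ii)] Can $t^2$ be replaced by $t$ in Theorem \ref{t3}?
\item[(iii)] For $1\ll t\ll m$ and fixed error, the transvection scheme converges between $t-4$ and $3t+\mathcal O(1)$ steps. Is there a cutoff, and where is it?
\end{enumerate}

\appendix

\section{Proofs in Subsection \ref{sec:wall}}

\subsection{Proof of Lemma \ref{l:sphere}}

Structure of proof: we first compare $\bar\mu_k$ with the average of $\nu_\chi$ over triangular $\chi$. We then show that a random triangular form is nearly uniform up to congruence.

Let $P$ have columns $h_1,\dots,h_k$. Then $T_{h_k}\cdots T_{h_1}a=a+Ps$, where
\[
s_j=\s{h_j}{a}+\sum_{l<j}\s{h_j}{h_l}s_l .
\]
If $P$ is injective, the product therefore equals $S(L,P)$, where $L$ is the lower unitriangular matrix with $L_{jl}=\s{h_j}{h_l}$ for $l<j$.

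Suppose instead that $L$ is chosen uniformly among lower unitriangular matrices, and then $P$ uniformly among those admissible for $L$. Column $j$ of $P$ obeys $j-1$ independent linear conditions, so there are at most $N^{2k}2^{-\binom k2}$ admissible matrices. Each injective $P$ thus has probability at least $N^{-2k}$, which is its probability in the walk. In the walk, $P$ fails to be injective with probability at most $2^{k-2m}$. Hence
\begin{equation}\label{e:tri}
\|\bar\mu_k-\E_L\nu_L\|_1\le2^{k+1-2m}\le2^{1-k}.
\end{equation}

We may replace $L$ by $g^TLg$ with $g$ uniform in $\GL_k(\F)$. Relative to the uniform measure, $g^TLg$ has density $2^{-\binom k2}X(\chi)$. Here $X(\chi)$ is the number of ordered bases $v_1,\dots,v_k$ with $v_i^T\chi v_i=1$ for all $i$ and $v_i^T\chi v_j=0$ for $i<j$.

Such bases correspond bijectively to complete flags $F=(F_j)$ of $\F^k$ for which $\chi$ is nondegenerate on every $F_j$. Indeed, $v_j$ must be the unique nonzero vector of $F_j\cap\chi^{-1}F_{j-1}^\perp$. Nondegeneracy means that $F_j\cap\chi^{-1}F_j^\perp=0$ for all $j$, that is, the flags $F$ and $\chi^{-1}F^\perp$ are opposite.

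Let $\rho$ be the permutation representation of $\GL_k(\F)$ on complete flags. Let $A$ be the adjacency matrix of oppositeness, and let $R$ be the permutation matrix of $F\mapsto F^\perp$. We have shown that
\[
X(\chi)=\tr\big[RA\,\rho(\chi^{-1})\big].
\]
We use two standard facts about the Hecke algebra.
\begin{itemize}
\item $\rho=\bigoplus_Y\rho_Y^{\oplus f_Y}$, where $Y$ runs over Young diagrams with $k$ boxes and $f_Y$ counts standard tableaux. The $\rho_Y$ are inequivalent and irreducible, and $\rho_{(k)}$ is trivial \cite{GP}.
\item On the $Y$-isotypic component, $A^2$ is the scalar $2^{\binom k2+\ct(Y)}$, where $\ct(Y)=\sum_{(i,j)\in Y}(j-i)$. This is Springer's theorem \cite[Theorem 9.2.2]{GP}; see also \cite{Brouwer}.
\end{itemize}
It follows that $X(\chi)=\sum_Y\tr[B_Y\rho_Y(\chi^{-1})]$, where $B_Y$ is a sum of $f_Y$ diagonal blocks of $RA$. As $A$ is symmetric and $R$ is unitary, $\|B_Y\|_\op^2\le f_Y^22^{\binom k2+\ct(Y)}$. By Schur orthogonality, the variance of $X$ is $\sum_{Y\ne(k)}\|B_Y\|_2^2/\dim\rho_Y$. Therefore
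\begin{equation}\label{e:var}
\mathrm{Var}\big(2^{-\binom k2}X\big)\le\sum_{Y\ne(k)}f_Y^2\,2^{\ct(Y)-\binom k2}.
\end{equation}

The diagram $(k-1,1)$ contributes $(k-1)^22^{-k}$. The diagrams whose first row has length $k-r$ satisfy
\[
\sum f_Y^2\le\binom kr^2r!\le\frac{k^{2r}}{r!},\qquad \ct(Y)\le\frac{k(k-r-1)}2=\binom k2-\frac{kr}2 .
\]
So \eqref{e:var} is at most $k^22^{-k}+\sum_{r\ge2}(k^22^{-k/2})^r/r!\le Ck^42^{-k}$. Cauchy--Schwarz gives $\|\E_L\nu_L-\nu_k\|_1\le Ck^22^{-k/2}$, and the lemma follows from \eqref{e:tri}. \qed

\subsection{Proof of Lemma \ref{l:poly}}

The space $\mathcal F_t$ is spanned by the functions
\[
f_{a,b}(U)=\prod_{i=1}^tN^{-1}\tr\big[E(b_i)UE(a_i)U^\dag\big].
\]
Averaging over a Pauli coset gives zero unless $\sum_ia_i=0$. In that case $f_{a,b}(U)$ vanishes unless $S_Ua_i=b_i$ for all $i$. When it does not vanish, it is the ratio of the two scalars $E(a_1)\cdots E(a_t)$ and $E(b_1)\cdots E(b_t)$, which does not depend on $U$. (This is the sign convention lemma of \cite{SH}.) It therefore suffices to treat the indicator of the event that $Sa_i=b_i$ for all $i$.

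For $S=S(\chi,P)$ and a single pair $a,b$, equation \eqref{e:wall} gives
\[
\mathbf 1[Sa=b]=2^{-k}\sum_{y,z\in\F^k}\mathbf 1[Py=a+b]\,(-1)^{z^T\chi y+\s{Pz}{a}} .
\]
The product of $t$ such expressions has the form
\[
2^{-kt}\sum_{X\in\F^{k\times2t}}G(X^T\chi X,PX),
\]
with a function $G$ that does not depend on $k$.

Fix $\chi$ and $X$. The tuple $PX\in V^{2t}$ has kernel $\ker X$ and Gram matrix $X^T(\chi+\chi^T)X$, and its law is invariant under $\Sp$. By Witt's theorem, the tuples with a given kernel and Gram matrix form a single orbit. So the average of $G$ over $P$ equals $g(\ker X,X^T\chi X)$, where $g$ again does not depend on $k$.

Fix a kernel of codimension $d\le2t\le k$. The matrices $X$ with this kernel correspond to injective $k\times d$ matrices $X_0$. For a $d\times d$ matrix $\beta$ of rank $u$, we compute the expected number of $X_0$ with $X_0^T\chi X_0=\beta$. By invariance under congruence, it is the number of injective matrices times the probability that the upper left block of $\chi$ is $\beta$. The first $d$ columns of $\chi$ form a uniformly random injective matrix. So the expectation is the number of injective $k\times d$ matrices with top block $\beta$, namely
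\[
2^{(k-d)u}\prod_{i=0}^{d-u-1}\big(2^{k-d}-2^i\big).
\]
This is a polynomial in $2^k$ of degree $d\le2t$. Summing over kernels and over $\beta$, and multiplying by $2^{-kt}$, proves the lemma. \qed

\subsection{Proof of Lemma \ref{l:interp}}

For $1\le r\le t$ define coefficients $g_i$ by
\[
\sum_{i=0}^{2t}g_iz^i=\prod_{|j|\le t,\ j\ne r}\frac{z-2^{-j}}{2^{-r}-2^{-j}} .
\]
Then $\alpha_r2^{-2tr}=\sum_ig_iF(2t+i)$, and so
\[
|\alpha_r|2^{-2tr}\le\prod_{j\ne r}\frac{1+2^{-j}}{|2^{-r}-2^{-j}|}
=\prod_{j\ne r}2^{\min\{r,j\}-\min\{0,j\}}\,\frac{1+2^{-|j|}}{1-2^{-|r-j|}}\le C2^{r(t-1)}.
\]
In the last step the fractions have a bounded product. The power of two is $1$ for $j\le0$, and at most $2^r$ for each of the other $t-1$ indices.

For $k\ge3t$ it follows that $\sum_{r\ge1}|\alpha_r|2^{-rk}\le C\sum_{r\ge1}2^{r(3t-1-k)}\le C2^{3t-k}$. The same argument applied to $k\mapsto F(m+2t-k)$ bounds the terms with $r\le-1$ by $C2^{k+t-m}$. \qed

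\subsection{Proof of Lemma \ref{l:mix}}

It suffices to work in $G=\Sp$, which is simple for $m\ge3$. By \cite[Theorem A]{LT} there is an absolute $c_0>0$ such that, for every irreducible character $\psi$ and every $g\in G$ with conjugacy class $g^G$,
\[
|\psi(g)|\le\psi(1)^{1-c_0\log|g^G|/\log|G|}.
\]
The transvections $T_h$ with $h\ne0$ form a class of size $4^m-1$, and $|G|\le2^{3m^2}$. Their character ratios are thus at most $\psi(1)^{-c_0/3m}$ in modulus. The group has at most $27.2\cdot2^m$ classes \cite{FG}, and for large $m$ its nontrivial characters have degree at least $2^m$ \cite{LS}.

Take $K_0\ge12/c_0$, and condition on all $h_j$ being nonzero. This event fails with probability at most $K_0m4^{-m}$. By Plancherel's formula, the squared $\ell^1$ distance of the conditioned walk from uniform is at most $\sum_{\psi\ne1}\psi(1)^{-6}\le27.2\cdot2^{-5m}$. This proves the lemma for large $m$. For each of the finitely many remaining $m$ the walk is irreducible and aperiodic, so it is enough to enlarge $K_0$. \qed

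\section{Proofs in Subsection \ref{sec:codes}}

\subsection{Proof of Lemma \ref{l:word}}

Part (i) follows by induction. Here we use that, for $q(\sigma)=1$, the map $R_\sigma y=y+(\sigma\cdot y)\sigma$ preserves $q$ and the dot product.

Let $\sigma\ne0$. The operator $Q_\sigma$ is the $m$-th tensor power of
\[
\tfrac14\big(1+X^\sigma+Z^\sigma+(-1)^{q(\sigma)}X^\sigma Z^\sigma\big).
\]
If $q(\sigma)=0$, this sends $|y\rangle$ to $\frac12\mathbf 1[\sigma\cdot y=0](|y\rangle+|y+\sigma\rangle)$, and $Q_\sigma=\Pi_\sigma$. If $q(\sigma)=1$, it sends $|y\rangle$ to $\frac12|R_\sigma y\rangle$. Together with \eqref{e:comm}, this gives for singular $I$
\[
Q_\sigma\Pi_IQ_\sigma^\dag=\begin{cases}
\Pi_I,&\sigma\in I,\\
\Pi_{I+\F\sigma},&q(\sigma)=0,\ \sigma\in I^\perp\setminus I,\\
N^{-2}\Pi_{(I\cap\sigma^\perp)+\F\sigma},&q(\sigma)=0,\ \sigma\notin I^\perp,\\
N^{-2}\Pi_{R_\sigma I},&q(\sigma)=1.
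\end{cases}
\]
Thus a move either raises the dimension by one, or keeps it and produces a factor $N^{-2}$. This proves (ii).

The formulas above also show that each $Q_\sigma$ is a positive multiple of some $O_L$ with $L$ self-dual. The product $O_LO_{L'}$ is a positive multiple of $O_{L''}$, where $L''$ is the composition of the two linear relations. Put $W=\{(0,y,y,0)\}$. Then $L''$ is the image of $(L\oplus L')\cap W^\perp$ in $W^\perp/W$. It is self-dual, because $((L\oplus L')\cap W^\perp)+W$ is its own orthogonal complement. Finally $\|O_L\|_2=N^{n/2}$, so (ii) fixes the constant in (iii). \qed

\subsection{Proof of Lemma \ref{l:weight}}

Put $p=\sin^2\theta$, and let $B$ be the law of $t$ independent bits with mean $p$. Extend $I$ to a self-dual code $\Gamma$, and put $d=t-\dim I$. In a self-dual code the complement of an information set is an information set. Reordering the slots changes neither $\omega_\theta$ nor $r$, so we may write $\Gamma=\{(x,Ax)\}$ with $A$ invertible. Then $I=\{(x,Ax):x\in I'\}$ for a subspace $I'$ of codimension $d$, and
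\begin{equation}\label{e:codim}
\omega_\theta(I)=\sum_{x\in I'}\sqrt{B(x)B(Ax)}\le\sqrt{B(I')B(AI')}\le\max\{p,1-p\}^d .
\end{equation}
The last step holds because in such a subspace $d$ coordinates are determined by the others. In particular $\omega_\theta(I)\le1$.

Choose a largest set $R$ of rows for which there are disjoint sets $C_1,C_2$ of columns with $A[R,C_1]$ and $A[R,C_2]$ both invertible. Put $u=|R|\ge0$. We shall prove that
\begin{equation}\label{e:two}
r(\Gamma)\le6u,\qquad\omega_\theta(\Gamma)\le\lambda_1^u\quad(\theta\in\Theta),
\end{equation}
where $\lambda_1<1$ depends only on $\Theta$. Then $r(I)\le6u+d\le7\max\{u,d\}$. The lemma follows from \eqref{e:codim} and \eqref{e:two}, since $\omega_\theta(I)\le\omega_\theta(\Gamma)$.

\emph{First inequality in \eqref{e:two}.} Let $i\notin R$. For $l=1,2$, add to row $i$ the combination of rows in $R$ which clears its entries in $C_l$. The matrix $A[R\cup\{i\},C_l\cup\{j\}]$ is invertible exactly when the resulting vector has a one in column $j$. If both resulting vectors had at least two ones outside $C_1\cup C_2$, we could enlarge $R$.

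Let $W$ be spanned by the rows in $R$ and the unit vectors indexed by $C_1\cup C_2$, so that $\dim W\le3u$. We have shown that, modulo $W$, every row of $A$ is zero or a unit vector. Choose $t-\dim W$ rows which form a basis modulo $W$. Their unit vectors are distinct, so we can complete them to a permutation matrix $P$. All but $\dim W$ rows of $A+P$ lie in $W$, and hence $A+P$ has rank at most $6u$. Thus $\Gamma$ meets the matching code $\{(x,Px)\}$ in dimension at least $t-6u$.

\emph{Second inequality in \eqref{e:two}.} Densities and norms are taken with respect to the uniform measure on $\F^u$. Let $\psi$ be the density of one bit with mean $p$, and let $\varphi$ be the density of $(Ax)_R$ for $x\sim B$. Apply Cauchy--Schwarz to the sum over the coordinates of $Ax$ outside $R$, and then apply H\"older's inequality. This gives
\[
\omega_\theta(\Gamma)\le\E\sqrt{\varphi\,\psi^{\otimes u}}\le\big(\|\varphi\|_a\,\|\psi\|_{a'}^u\big)^{1/2},\qquad a>1,\quad\frac1a+\frac1{a'}=2 .
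\]

The vector $A[R,C_1]^{-1}(Ax)_R$ is a sum of three independent terms. These are $x_{C_1}$, an invertible linear image of $x_{C_2}$, and a function of the other bits. By the Bonami--Beckner inequality \cite{OD}, adding $x_{C_1}$ is a contraction on densities from $L^b$ to $L^a$, where $b=1+(1-2p)^2(a-1)$. Adding the third term cannot increase these norms, and invertible linear maps preserve them. Hence $\|\varphi\|_a\le\|\psi\|_b^u$, and
\[
\omega_\theta(\Gamma)\le\big(\|\psi\|_b\|\psi\|_{a'}\big)^{u/2}.
\]
At $a=1$ the product in brackets equals $1$, and its derivative in $a$ is $\big((1-2p)^2-1\big)\E\,\psi\ln\psi$. This is negative for $p\notin\{0,\frac12,1\}$, that is, for $\theta\notin\frac\pi4\mathbb Z$. So some $a>1$ makes the product smaller than $1$. By continuity and compactness the bound is uniform on $\Theta$. \qed

\subsection{Proof of Lemma \ref{l:core}}

Structure of proof: we show that $\mathcal Z$ commutes with the Choi operator, isolate the words which give permutations, and bound the remaining words.

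Put $k=Kt$. By the Chernoff bound, at least $\alpha k/2$ of the angles lie in $\Theta$, except with probability $e^{-\alpha k/8}$. The exceptional angles contribute a positive semidefinite operator to $J_k$, which we discard. Fix non-exceptional angles and put $c(w)=\prod_jc_{\theta_j}(\sigma_j)$. The Choi operator conditioned on these angles is
\[
J=\sum_wc(w)\,Q_w^\sharp,\qquad(Q^\sharp)_{(x,y),(x',y')}:=Q_{(x,x'),(y,y')},
\]
where primed indices refer to the conjugate slots. The operation $\sharp$ only permutes the coordinates of the code in Lemma \ref{l:word}(iii). So $Q_w^\sharp=N^{-e(w)}O_L$ for some self-dual $L$.

There are two cases. Suppose first that $L$ contains $(\xi,0)$ with $\xi\ne0$. Then $\xi$ is even. The left components of $L$ are orthogonal to $\xi$, and $L$ is invariant under adding $(\xi,0)$, so $\Pi_\xi O_L=O_L$. By self-duality $L$ also contains some $(0,\xi')$ with $\xi'\ne0$. Thus $\mathcal ZO_L=O_L\mathcal Z=0$.

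Otherwise $L$ is the graph of an orthogonal matrix, and we call $w$ \emph{regular}. Then $O_L$ is a unitary which permutes the $\Pi_\xi$ by conjugation, so it commutes with $\mathcal Z$. A regular word has $e(w)\ge t$. Indeed, $Q_w$ is a combination of at most $N^{2\dim\langle w\rangle}$ Pauli products. Each of them has rank one after $\sharp$, whereas $O_L$ has rank $N^{2t}$.

It follows that $J\ge0$ commutes with $\mathcal Z$, and so $\langle v|J|v\rangle\ge\langle\mathcal Zv|J|\mathcal Zv\rangle$. Moreover $\mathcal Zv\in\mathcal S$, since $\mathcal Z$ commutes with permutations of the slots.

Call $w$ a \emph{main} word if $\langle w\rangle=I_\pi$ for a proper matching $\pi$. Then $Q_w=\Pi_{I_\pi}$, and $Q_w^\sharp$ is $N^{-t}$ times a permutation of the $t$ copies. It acts on $\mathcal S$ as the scalar $N^{-t}$. On $I_\pi$ each $c_\theta$ is a probability distribution, and for $\theta\in\Theta$ it gives each hyperplane mass at most $\lambda$ by Lemma \ref{l:weight}. By a union bound over hyperplanes, the main words contribute at least
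\begin{equation}\label{e:main}
t!\,N^{-t}\big(1-2^t\lambda^{\alpha k/2}\big)\|\mathcal Zv\|^2 .
\end{equation}

Classify the other regular words by
\[
x=e(w)-t\ge0,\qquad r=\min_jr(I_j)\le t .
\]
If $x=r=0$, then $\langle w\rangle$ has dimension at most $t$ and contains a proper $I_\pi$, so $w$ is a main word. We may therefore assume $(x,r)\ne(0,0)$. We bound the sum of $|c(w)|$ over one class as follows.
\begin{enumerate}
\item By Lemma \ref{l:word}(i), some matching $\pi$ satisfies $\dim(\langle w\rangle\cap I_\pi)\ge t-r$. So all letters lie in a space $W\supseteq I_\pi$ with $\dim(W/I_\pi)\le x+r$. There are at most $2^tt!\,2^{t(x+r)}$ pairs $(\pi,W)$.
\item The positions of the moves can be chosen in $\binom k{t+x}\le(\mathrm eK)^tk^x$ ways.
\item Each coset of $I_\pi$ consisting of even vectors has weight at most $1$. Its weight factorises over the pairs of $\pi$ into terms equal to $1$ or $|\sin2\theta|$. So the letters available at a move have total weight at most $\min\{2^{x+r},2^t\}$. All the moves together contribute at most $2^{t(x+r)}2^{tx}$.
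\item By Lemma \ref{l:weight}, the letters available at a stay have total weight at most $1$, and at most $\lambda^r$ if the angle is in $\Theta$. All the stays together contribute at most $\lambda^{r(\alpha k/2-t-x)}\le\lambda^{r(\alpha k/2-t)}\lambda^{-tx}$.
\end{enumerate}
Since $\|Q_w^\sharp\|_\op=N^{-t-x}$, the class contributes an operator of norm at most
\[
t!\,N^{-t}\,(2\mathrm eK)^tA^rB^x,\qquad A=\big(4\lambda^{\alpha K/2-1}\big)^t,\quad B=\frac{Kt\,(8/\lambda)^t}N .
\]
If $A,B\le1/2$, the sum of $A^rB^x$ over $(x,r)\ne(0,0)$ is at most $4(A+B)$. Combining this with \eqref{e:main}, the total relative loss is at most
\[
e^{-\alpha Kt/8}+2^t\lambda^{\alpha Kt/2}+4(2\mathrm eK)^tA+4(2\mathrm eK)^tB .
\]
For large $K$, the first three terms sum to at most $2^{-t-3}$ for every $t\ge1$. Since $N\ge2^{t/c}$, the last term is at most $2^{-t-3}$ once $c$ is small. \qed

\subsection{Proof of Lemma \ref{l:twirl}}

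Suppose $\xi$ contains $s\ge1$ of the first $t$ slots, and let $H_h$ be the sum of $E(h)$ over these $s$ slots. The rotations on the other slots have no effect. Because of the random sign, one step acts as
\[
X\mapsto\mathcal K(X)+\E\,\sin(\theta H_h)X\sin(\theta H_h),\qquad\mathcal K(X):=\E\,\cos(\theta H_h)X\cos(\theta H_h).
\]
Conjugation by $D_\xi(h')$ multiplies $H_h$ by $(-1)^{\s{h}{h'}}$. So $\cos(\theta H_h)$ commutes with $\Pi_\xi$, while $\sin(\theta H_h)$ maps the range of $\Pi_\xi$ into the eigenspace of $D_\xi$ with character $(-1)^{\s{h}{\cdot}}$. These $N^2$ eigenspaces are mutually orthogonal. For $0\le X\le\Pi_\xi$ the sine term is therefore at most $N^{-2}$.

By induction, $k$ steps map $\Pi_\xi$ to an operator which is at most $\Pi_\xi\mathcal K^k(1)+kN^{-2}$. The map $\mathcal K$ is positive and $\mathcal K(1)\le1$. It thus suffices to prove
\begin{equation}\label{e:K2}
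\mathcal K^2(1)\le1-\delta .
\end{equation}

We first bound $M_\phi=\E_h\cos(\phi H_h)$, which is the operator \eqref{e:M} on $s$ plain slots. Let $\phi$ lie in a compact set disjoint from $\frac\pi4\mathbb Z$, with constant $\lambda'$ in Lemma \ref{l:weight}. If $I\subseteq\F^s$ is singular, then $I\oplus I$ is self-orthogonal and has no vector of weight two. So $\omega_\phi(I)^2=\omega_\phi(I\oplus I)\le\lambda'$. Expanding $M_\phi^l$ into words and using Lemma \ref{l:word}(ii), we find
\[
\|M_\phi\|_\op^l\le\|M_\phi^l\|_2\le N^{s/2}\big(\sqrt{\lambda'}+2^{s/2}/N\big)^l .
\]
Let $l\to\infty$ and recall that $s\le m$. For large $m$ we obtain
\begin{equation}\label{e:gap}
\|\E_h\cos(\phi H_h)\|_\op\le\gamma<1,
\end{equation}
where $\gamma$ depends only on the compact set.

Suppose that $\vartheta$ is not supported on $\frac\pi8\mathbb Z$. With positive probability, $2\theta$ then lies in a compact set of the above kind. Since $\mathcal K(1)=\frac12+\frac12\E\cos(2\theta H_h)$, inequality \eqref{e:K2} follows from \eqref{e:gap}.

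Otherwise $\vartheta$ gives mass $\alpha'>0$ to some odd multiple $\theta$ of $\pi/8$, which we now fix. For a unit vector $v$ put $v_h=\cos(\theta H_h)v$ and
\[
\Delta=\E_h\|\sin(\theta H_h)v\|^2+\E_{h,h'}\|\sin(\theta H_{h'})v_h\|^2 .
\]
Then $1-\langle v|\mathcal K^2(1)|v\rangle\ge\alpha'^2\Delta$, so we need a lower bound on $\Delta$.

The unitary $g=e^{2i\theta H_{h'}}$ is a tensor power of a transvection Clifford. Hence $g\cos(\theta H_h)g^\dag=\cos(\theta H_{T_{h'}h})$, and
\[
v_{T_{h'}h}-v_h=\cos(\theta H_{T_{h'}h})(v-gv)+(gv_h-v_h).
\]
For every vector $z$ we have $\|gz-z\|=2\|\sin(\theta H_{h'})z\|$. It follows that
\[
8\Delta\ge\E\,\|v_{T_{h'}h}-v_h\|^2=\E_{a,b\in V}\,\frac{1-(-1)^{\s{a}{b}}}2\,\|v_a-v_b\|^2 .
\]
The matrix $\big((-1)^{\s{a}{b}}\big)$ has norm $N$, and its rows with $a\ne0$ sum to zero. Expanding the square, the right side is therefore at least
\[
\E\|v_a\|^2-\|\E v_a\|^2-2/N\ \ge\ 1-\Delta-\gamma^2-2/N,
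\]
where we used \eqref{e:gap} with $\phi=\theta$. Thus $9\Delta\ge1-\gamma^2-2/N$, which proves \eqref{e:K2} for large $m$. \qed

\end{document}
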